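\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Id}{Id}

\title[Representations of arithmetic matroids]{Representations of arithmetic matroids:\\ torsion and the optimal bound}
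\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many essential representations an arithmetic matroid can have, with or without torsion. For $n\ge3$ elements and rank $0<r<n$, the maximum is
$\gcd(m(\emptyset),m(E))\,\varphi(m(E))^{r-1}\varphi(m(\emptyset))^{n-r-1}$,
where $\varphi$ is Euler's function. This sharpens and extends the bound $m(E)^{r-1}$ of Pagaria and Paolini for the torsion-free case. The proof classifies the representations of an arbitrary arithmetic matroid, and reduces their existence to two torsion-free problems.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A list of $n$ elements in a finitely generated abelian group defines an arithmetic matroid $M=(E,\rk,m)$, and inequivalent lists can define the same one. Pagaria and Paolini \cite{PP} showed how to find all these lists when $M$ is torsion-free, that is, when $m(\emptyset)=1$. They deduced that such a matroid of rank $r$ has at most $m(E)^{r-1}$ essential representations up to equivalence. Here we remove the hypothesis on the torsion and find the optimal bound. If $n\ge3$ and $0<r<n$, the number of inequivalent essential representations is at most
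\[
\gcd\bigl(m(\emptyset),m(E)\bigr)\;\varphi(m(E))^{\,r-1}\;\varphi(m(\emptyset))^{\,n-r-1}.
\]
This value is attained for every choice of the four parameters $n$, $r$, $m(\emptyset)$, $m(E)$ in this range.

Notation is fixed in Section~\ref{sec:prelim}. In Section~\ref{sec:torsion} we attach to $M$ a \emph{torsion-free part} $M_0$. We then split a representation of $M$ into three independent pieces: a representation of $M_0$, a representation of $(M^*)_0$, and a three-term complex of finite groups, called a \emph{monad}. This gives a representability criterion for all arithmetic matroids (Theorem~\ref{thm:class}).

The first two pieces are counted in Section~\ref{sec:lattices}. The third is counted in Section~\ref{sec:monads}, by an exact generating function. Section~\ref{sec:main} combines these counts into the main result (Theorem~\ref{thm:main}).

Section~\ref{sec:examples} treats the parameters outside the range above. For $n=2$ and $r=1$ the bound fails, but it holds after multiplication by $221/64$, and this constant is optimal. For $r\in\{0,n\}$ we give an upper bound, and we find the exact maximum only in the torsion-free case. We also answer, in the negative, the question of \cite{PP} on arithmetic independence posets.

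\section{Preliminaries}\label{sec:prelim}

We refer to \cite{DM,BM} for the axioms of an arithmetic matroid $M=(E,\rk,m)$. Throughout, we write
\begin{gather*}
n=|E|,\qquad r=\rk(E),\qquad c=n-r,\qquad s=m(E),\qquad t=m(\emptyset),\\
d=\gcd\{m(B)\mid B\text{ is a basis}\},\qquad h=st/d .
\end{gather*}
The dual $M^*$ consists of the dual matroid and the function $m^*(X)=m(E\setminus X)$. Duality exchanges $(r,s)$ with $(c,t)$, and fixes $d$ and $h$.

We use two consequences of the axioms. First, $t$ divides the multiplicity of every independent set. Second, if $B$ is a basis with $|B\cap X|=\rk(X)$, then
\begin{equation}\label{eq:molecule}
m(X)\,m(B)=m(X\cap B)\,m(X\cup B).
\end{equation}
Thus $m$ is determined by its values on independent sets and spanning sets.

\begin{definition}
A \emph{list} is a finitely generated abelian group $G$ with elements $(v_e)_{e\in E}$ generating a subgroup of finite index. Write $\gen{v_X}$ for the subgroup generated by the $v_e$ with $e\in X$. The list is an \emph{(essential) representation} of $M$ if $\gen{v_X}$ has rank $\rk(X)$ and $|\Tor(G/\gen{v_X})|=m(X)$ for all $X\subseteq E$.

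Two lists $(G,v)$ and $(G',v')$ are \emph{isomorphic} if some isomorphism $G\to G'$ sends each $v_e$ to $v'_e$. As in \cite{PP}, they are \emph{equivalent} if some isomorphism sends each $\gen{v_e}$ onto $\gen{v'_e}$. We denote by $\rho(M)$ the number of equivalence classes of representations of $M$.
\end{definition}

Every list represents an arithmetic matroid \cite{DM}. The finite index condition does not affect representability, since $G$ can be replaced by the saturation of $\gen{v_E}$. A list in a lattice has the \emph{gcd property}: $m(X)$ is the gcd of the multiplicities of the maximal independent subsets of $X$ \cite[Remark~3.1]{DM}.

The \emph{relation space} of a list is the kernel of the induced map $\Q^E\to G\otimes\Q$. Call a $c$-dimensional subspace $K\subseteq\Q^E$ \emph{adapted} to $M$ if, after a common rescaling, its Pl\"ucker coordinate indexed by $E\setminus B$ is $\pm m(B)$ when $B$ is a basis and $0$ otherwise. The relation space of a representation is adapted, because $m(B)/t$ is the absolute determinant of $(v_e)_{e\in B}$ in $G/\Tor(G)$. Also, $K$ is adapted to $M$ if and only if $K^\perp$ is adapted to $M^*$.

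The next lemma is due to Lenz \cite{Lenz} and Pagaria \cite{PagComb}. We recall their argument.

\begin{lemma}\label{lem:signs}
Two subspaces adapted to $M$ differ by sign changes of the coordinates.
\end{lemma}

\begin{proof}
Using a basis of $M$, write them as the kernels of $(\Id\mid A)$ and $(\Id\mid A')$. Corresponding minors of $A$ and $A'$ have the same absolute value. In particular $a'_{ij}=\epsilon_{ij}a_{ij}$ with $\epsilon_{ij}=\pm1$. In the bipartite graph of nonzero entries, a chordless cycle selects a minor with exactly two nonzero terms. Their relative sign must be the same in $A$ and $A'$, so the product of the $\epsilon_{ij}$ along the cycle is $1$. Chordless cycles generate the cycle space, hence $\epsilon_{ij}=\epsilon_i\epsilon_j$ for suitable signs $(\epsilon_e)_{e\in E}$.
\end{proof}

We also need some standard facts on finite abelian groups; see \cite[Chapter~II]{Mac} for background. The number
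\[
\hom(U,V):=|\Hom(U,V)|=|\Ext(U,V)|
\]
is symmetric in $U$ and $V$. For $p$-groups of types $\lambda$ and $\mu$, its logarithm in base $p$ is $\sum_{i,j}\min(\lambda_i,\mu_j)=\sum_i\lambda_i'\mu_i'$, where a prime denotes the conjugate partition. For $U'\subseteq U$, the restriction $\Ext(U,V)\to\Ext(U',V)$ is surjective. Finally, self-duality gives a permutation of the subgroups $U'\subseteq U$ that exchanges the isomorphism types of $U'$ and $U/U'$.

\section{The torsion-free part of an arithmetic matroid}\label{sec:torsion}

This section classifies the representations of an arbitrary arithmetic matroid. We begin with the lists that have a fixed relation space $K$. Put
\[
K_\Z=K\cap\Z^E,\qquad \Lambda=\Z^E/K_\Z\subseteq\Q^E/K,
\]
and let $\bar v_e\in\Lambda$ be the classes of the unit vectors. A list with relation space $K$, viewed as a map $v\colon\Z^E\to G$, determines two lattices:
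\[
L=G/\Tor(G)\subseteq\Q^E/K,\qquad R=\ker v .
\]
The inclusions $\Lambda\subseteq L$ and $R\subseteq K_\Z$ have finite index. The remaining information is the following.

\begin{definition}
Let $U,V$ be finite abelian groups. A \emph{monad} from $V$ to $U$ is a sequence of abelian groups $V\xrightarrow{x}D\xrightarrow{\xi}U$ with $x$ injective, $\xi$ surjective and $\xi x=0$. Its \emph{homology} is $\ker\xi/\im x$. Isomorphisms of monads are required to be the identity on $U$ and $V$. We write $N(U,V;g)$ for the number of isomorphism classes of monads with homology of order $g$.
\end{definition}

\begin{lemma}\label{lem:monad}
Fix finite index inclusions $\Lambda\subseteq L$ and $R\subseteq K_\Z$, with $L\subseteq\Q^E/K$. The isomorphism classes of lists with invariants $K,L,R$ are in bijection with those of monads from $V=K_\Z/R$ to $U=L/\Lambda$. If the homology has order $g$, the multiplicities of $\emptyset$ and $E$ are $g|V|$ and $g|U|$, respectively.
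\end{lemma}

\begin{proof}
Fix a splitting $\Z^E=K_\Z\oplus\Lambda$. Given a list, set $D=G/v(\Lambda)$. Let $x$ be induced by $v$, and $\xi$ by the projection $G\to L$. This is a monad, since $v(K_\Z)$ is torsion and $v(\Lambda)$ projects isomorphically onto $\Lambda\subseteq L$. The natural map from $G$ to the fiber product $L\times_UD$ is a morphism of extensions of $D$ by $\Lambda$, hence an isomorphism. It identifies the list with
\[
G=L\times_UD,\qquad v(k,u)=(u,x(k))\quad\text{for }k\in K_\Z,\ u\in\Lambda .
\]
Conversely, these formulas turn any monad into a list with invariants $K,L,R$, and the first construction recovers the monad. Finally, $\Tor(G)\cong\ker\xi$ and $G/\gen{v_E}\cong D/\im x$.
\end{proof}

\begin{definition}
The \emph{torsion-free part} of $M$ is the triple $M_0=(E,\rk,m_0)$, where
\[
m_0(X)=\frac1{m(\emptyset)}\gcd\{m(I)\mid I\text{ is a maximal independent subset of }X\}.
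\]
We abbreviate $(M^*)_0$ to $M_0^*$.
\end{definition}

We do not need $M_0$ to satisfy any axiom, as the definition of a representation makes sense for every such triple.

For $K$ adapted to $M$, let $\cL(M,K)$ be the set of lattices $\Lambda\subseteq L\subseteq\Q^E/K$ such that $(L,\bar v)$ represents $M_0$. For a finite index subgroup $R\subseteq K_\Z$, the $n$ coordinate functionals form a list in $R^\vee=\Hom(R,\Z)$, with relation space $K^\perp$. Let $\cR(M,K)$ be the set of those $R$ for which this list represents $M_0^*$.

The coordinate functionals generate $K_\Z^\vee$, and $R^\vee/K_\Z^\vee\cong K_\Z/R$. So $R\mapsto R^\vee$ identifies $\cR(M,K)$ with $\cL(M^*,K^\perp)$. For $L\in\cL(M,K)$ and $R\in\cR(M,K)$ we have
\begin{equation}\label{eq:orders}
|L/\Lambda|=m_0(E)=d/t,\qquad |K_\Z/R|=d/s .
\end{equation}

\begin{theorem}\label{thm:class}
Let $M$ be an arithmetic matroid.
\begin{enumerate}
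\item If $K$ is adapted to $M$, the isomorphism classes of representations of $M$ with relation space $K$ are in bijection with the triples $(L,R,[D])$ such that $L\in\cL(M,K)$, $R\in\cR(M,K)$, and $[D]$ is a class of monads from $K_\Z/R$ to $L/\Lambda$ with homology of order $h$.
\item $M$ is representable if and only if $M_0$ and $M_0^*$ are representable and $d$ divides $m(\emptyset)\,m(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A list with invariants $K,L,R$ has the rank function of $M$. Let $m'$ be its multiplicity function, and let $m_L$ and $m_{R^\vee}$ be those of the lists in $L$ and $R^\vee$. For $I$ independent and $S$ spanning,
\begin{equation}\label{eq:mult}
m'(I)=m'(\emptyset)\,m_L(I),\qquad m'(S)=m'(E)\,m_{R^\vee}(E\setminus S).
\end{equation}
The first equality holds because $\gen{v_I}\cap\Tor(G)=0$. For the second, the ratio $m'(S)/m'(E)=[\gen{v_E}:\gen{v_S}]$ is the order of the cokernel of the projection $R\to\Z^{E\setminus S}$. The cokernel of the transposed map $\Z^{E\setminus S}\to R^\vee$ has torsion of the same order.

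By \eqref{eq:molecule}, \eqref{eq:mult} and the gcd property, $m'=m$ holds if and only if
\[
L\in\cL(M,K),\qquad R\in\cR(M,K),\qquad m'(\emptyset)=t,\qquad m'(E)=s .
\]
Assume the first two conditions. By \eqref{eq:orders} and Lemma~\ref{lem:monad}, each of the last two says that the homology has order $st/d$. This proves (1) and the necessity in (2).

For the sufficiency, let $K$ be the relation space of a representation of $M_0$. It is adapted to $M$, and $\cL(M,K)$ contains some $L$. The relation space of a representation of $M^*_0$ is adapted to $M^*$. By Lemma~\ref{lem:signs} we may assume that it is $K^\perp$, so $\cR(M,K)$ contains some $R$. Now apply (1) to the split monad $D=K_\Z/R\oplus\Z/h\oplus L/\Lambda$.
\end{proof}

\begin{remark}
The algorithm of \cite[Section~5]{PP} decides whether $M_0$ and $M_0^*$ are representable. By Theorem~\ref{thm:class}, two runs of it and one divisibility test decide the representability of any arithmetic matroid.
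\end{remark}

\section{Counting lattices}\label{sec:lattices}

We now estimate $|\cL(M,K)|$. The argument refines the count of Hermite normal forms in \cite[Section~5]{PP}. We choose the basis and its ordering separately for each prime, and we use one more multiplicity for each column.

A \emph{marked group} is a finite abelian group $Q$ with a sequence of generators $q_1,\dots,q_r$. Its \emph{profile} is the function $I\mapsto|\gen{q_I}|$. For $U\cong\bigoplus_{j=1}^r\Z/u_j$ with $u_r\mid\dots\mid u_1$, define
\[
\Phi_r(U)=\prod_{j=2}^r\varphi\Bigl(\,\prod_{i<j}\frac{u_i}{u_j}\Bigr).
\]

\begin{lemma}\label{lem:marked}
Let $Q$ be a marked $p$-group. All marked groups with the profile of $Q$ have underlying group isomorphic to $Q$, and they form at most $\Phi_r(Q)$ isomorphism classes.
\end{lemma}

\begin{proof}
Order the generators greedily, so that at each step $Q_j=\gen{q_1,\dots,q_j}$ is as large as possible. Put $p^{\lambda_j}=[Q_j:Q_{j-1}]$. The ordering and the $\lambda_j$ can be read from the profile.

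The class of $q_j$ has maximal order in $Q/Q_{j-1}$, so it generates a direct summand, and $\lambda_1\ge\dots\ge\lambda_r$. By induction, $Q_j$ is a direct summand of $Q$ of type $(\lambda_1,\dots,\lambda_j)$. This gives the first claim. It also shows that $g=p^{\lambda_j}q_j$ lies in $Y=p^{\lambda_j}Q_{j-1}$, a group of order $\prod_{i<j}p^{\lambda_i-\lambda_j}$.

The marked group $Q_j$ is determined by the marked group $Q_{j-1}$ and by $g$. So it suffices to show that there are at most $\varphi(|Y|)$ choices for $g$. This is clear if $Y=0$. Otherwise, let $i$ be the largest index with $\lambda_i>\lambda_j$. Then $Y=p^{\lambda_j}Q_i$, and its image in $Q/Q_{i-1}$ is a nontrivial cyclic group. The profile prescribes the order of $q_j$ in $Q/Q_{i-1}$, and therefore that of $g$. In a nontrivial cyclic $p$-group, the elements of a given order make up a fraction at most $1-1/p$.
\end{proof}

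\begin{proposition}\label{prop:lattices}
Let $M$ be representable and $K$ adapted. The isomorphism types of $U=L/\Lambda$ and $V=K_\Z/R$, for $L\in\cL(M,K)$ and $R\in\cR(M,K)$, depend only on $M$. These groups are generated by $r$ and $c$ elements respectively, and
\[
|\cL(M,K)|\le\Phi_r(U),\qquad|\cR(M,K)|\le\Phi_c(V).
\]
\end{proposition}

\begin{proof}
By duality it is enough to treat $L$, which is determined by the primary parts $U_p$ of $L/\Lambda$. Fix $p$, and choose a basis $B$ such that $m(B)/d=[\Lambda:\gen{\bar v_B}]$ is prime to $p$. Then $U_p$ is identified with the $p$-part of $L/\gen{\bar v_B}\subseteq(\Q/\Z)^B$.

The coordinate characters $(q_e)_{e\in B}$ make the character group of $U_p$ into a marked group, whose isomorphism class determines the subgroup $U_p$. For $I\subseteq B$, the coordinates in $I$ vanish simultaneously on exactly $m_0(B\setminus I)$ elements of $L/\gen{\bar v_B}$. So $|\gen{q_I}|$ is the $p$-part of $m(B)/m(B\setminus I)$. Apply Lemma~\ref{lem:marked} and multiply over all primes.
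\end{proof}

\begin{corollary}\label{cor:product}
For $M$ representable, with $U$ and $V$ as above,
\[
\rho(M)\le\Phi_r(U)\,\Phi_c(V)\,N(U,V;h).
\]
If $n\ge2$ and the underlying matroid is connected, then
\[
\rho(M)=|\cL(M,K)|\,|\cR(M,K)|\,N(U,V;h)=\rho(M_0)\,\rho(M_0^*)\,N(U,V;h).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:signs}, every equivalence class contains a list with relation space $K$. The inequality then follows from Theorem~\ref{thm:class} and Proposition~\ref{prop:lattices}.

In the connected case there are no loops, so an equivalence between two such lists sends $v_e$ to $\pm v'_e$. This sign change preserves $K$. Hence $K$ splits along the partition of $E$ given by the signs, and connectedness forces all signs to agree. Composing with $-1$ if necessary, we find that the lists are isomorphic. The same reasoning applies to $M_0$ and $M_0^*$.
\end{proof}

Noncyclic groups make $\Phi_r(U)$ and $\Phi_c(V)$ smaller, but they can make $\hom(U,V)$ larger. The next lemma compares the two effects.

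\begin{lemma}\label{lem:slack}
Let $U,V$ be abelian $p$-groups of orders $a,b$, generated by $r\ge1$ and $c\ge1$ elements. Then
\[
\Phi_r(U)\,\Phi_c(V)\hom(U,V)\le\min(a,b)\,\varphi(a)^{r-1}\varphi(b)^{c-1}.
\]
Suppose moreover that $U$ is not cyclic, $V$ is cyclic and nontrivial, and $(U,V)\not\cong((\Z/p)^2,\Z/p)$. Then the right-hand side can be divided by $p$.
\end{lemma}

\begin{proof}
Let $\lambda,\mu$ be the types of $U,V$. For $j\ge2$, set $e_j=\sum_{i<j}(\lambda_i-\lambda_j)$. Set $\epsilon_j=1$ if $\lambda_j=\lambda_1>0$, and $\epsilon_j=0$ otherwise. Then
\[
\varphi(p^{e_j})\le p^{\,e_j-|\lambda|+\epsilon_j}\varphi(a),\qquad |\lambda|-e_j=j\lambda_j+\sum_{i>j}\lambda_i .
\]
Multiplying over $j$ gives $\Phi_r(U)\le p^{-\delta(\lambda)}\varphi(a)^{r-1}$, where
\[
\delta(\lambda)=\sum_{j\ge2}\bigl(2(j-1)\lambda_j-\epsilon_j\bigr)=\sum_i\lambda_i'(\lambda_i'-1)-\sum_{j\ge2}\epsilon_j\ \ge\ \sum_i(\lambda'_i-1)_+^2 .
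\]
Here $u_+=\max(u,0)$, and we used $\sum_j\epsilon_j\le(\lambda_1'-1)_+$. We must show that
\[
\Delta=\delta(\lambda)+\delta(\mu)+\min(|\lambda|,|\mu|)-\sum_i\lambda'_i\mu'_i
\]
is nonnegative, and that it is positive under the extra hypotheses.

All integers $u,v\ge0$ satisfy $uv\le\min(u,v)+(u-1)_+^2+(v-1)_+^2$. Indeed, for $u\ge v\ge1$ this reads $(u-1)v\le(u-1)^2+(v-1)^2$. That is clear for $u>v$, and amounts to $(u-1)(u-2)\ge0$ for $u=v$. Summing over the pairs $(\lambda_i',\mu_i')$ gives $\Delta\ge0$.

Now let $\mu=(\mu_1)$ with $\mu_1>0$, and let $\lambda_2>0$. Since $\sum_i\lambda'_i\mu'_i=\sum_j\min(\lambda_j,\mu_1)$,
\[
\Delta\ge\sum_{j\ge2}\bigl((2j-3)\lambda_j-\epsilon_j\bigr)+\bigl(\min(|\lambda|,\mu_1)-\min(\lambda_1,\mu_1)\bigr).
\]
All terms are nonnegative. The sum over $j$ vanishes only for $\lambda=(1,1)$, and then the last term vanishes only for $\mu_1=1$.
\end{proof}

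\section{Counting monads}\label{sec:monads}

The number $N(U,V;h)$ is a product of contributions from the primary parts. In this section we therefore fix a prime $p$, and all groups are finite abelian $p$-groups. We write $\ell(D)=\log_p|D|$. Passing to character groups shows that $N(U,V;h)=N(V,U;h)$.

\subsection{A generating function}

We use Burnside's lemma and then filter a nilpotent endomorphism by its images. This strategy comes from the enumeration of quiver representations and vector bundles \cite{Hua,Sch}. A related orbit count for finite abelian groups is studied in \cite{AP}.

The \emph{mass} of a class of objects is the sum of $1/|\Aut X|$ over its isomorphism classes, each term multiplied by a stated weight. Suppose that an object $X'$ is functorially attached to each $X$. By the orbit-stabilizer theorem, the mass can be computed by counting the objects $X$ together with an identification of $X'$ with a fixed model, dividing by $|\Aut X'|$, and summing over the models. Let
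\[
C(w)=\sum_{[D]}\frac{w^{\ell(D)}}{|\Aut D|}
\]
be the mass of all groups. A \emph{factorization} of a homomorphism $\omega\colon V\to U$ is a sequence $V\xrightarrow xD\xrightarrow\xi U$ with $x$ injective, $\xi$ surjective and $\xi x=\omega$. Isomorphisms again fix $U$ and $V$. The case $V=0$ of the next lemma goes back to Cohen and Lenstra \cite{CL}.

\begin{lemma}\label{lem:mass}
The factorizations of $\omega$, with weight $w^{\ell(D)}$, have mass $w^{\ell(U)+\ell(\ker\omega)}C(w)$.
\end{lemma}

\begin{proof}
Fix $T=\ker\xi$ and the injection $\iota\colon\ker\omega\to T$ induced by $x$. The extensions $D$ of $U$ by $T$ form $\hom(U,T)$ classes, each with $\hom(U,T)$ automorphisms. So the unweighted mass for fixed $(T,\iota)$ is the average, over $\Ext(U,T)$, of the number of lifts $x$ of $\omega$ that extend $\iota$. Every such lift is injective.

Put $I=\im\omega$, and view $V$ as an extension of $I$ by $\ker\omega$. A lift exists exactly when $[D]$ restricts to $\iota_*[V]\in\Ext(I,T)$. This happens for a fraction $1/\hom(I,T)$ of the classes, and then there are $\hom(I,T)$ lifts. The average is thus $1$, and the total mass is
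\[
w^{\ell(U)}\sum_{[T]}\frac{w^{\ell(T)}}{|\Aut T|}\,\#\{\text{injections }\ker\omega\to T\}.
\]
For $V=0$, this says that the surjections onto any group $U$ have mass $w^{\ell(U)}C(w)$. By duality, the sum over $[T]$ equals $w^{\ell(\ker\omega)}C(w)$.
\end{proof}

For functions $f,g$ of a pair of isomorphism types, define
\[
(f*g)(U,V)=\sum_{U'\subseteq U,\ V'\subseteq V}f(U',V')\,g(U/U',V/V').
\]
This is the Hall product in each variable. It is associative, and its unit is the indicator function of $(0,0)$. By self-duality we may exchange $U'$ with $U/U'$, or $V'$ with $V/V'$, in the summand. In particular $*$ is commutative. Set
\[
\gamma_w(U,V)=\sum_{\omega\in\Hom(V,U)}w^{\ell(U)+\ell(\ker\omega)},\qquad P(y)=\prod_{i\ge1}\frac1{1-y^i}.
\]
Then $\gamma_1=\hom$, and $\gamma_{y^i}$ is congruent to the unit modulo $y^i$.

\begin{theorem}\label{thm:series}
For all $U$ and $V$,
\[
\sum_{\eta\ge0}N(U,V;p^\eta)\,y^\eta=P(y)\cdot(\gamma_1*\gamma_y*\gamma_{y^2}*\gamma_{y^3}*\cdots)(U,V).
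\]
\end{theorem}

\begin{proof}
A \emph{quadruple} over $(U,V)$ consists of a group $D$, an injection $x\colon V\to D$, a surjection $\xi\colon D\to U$, and a nilpotent endomorphism $z$ of $D$ with $zx=0$ and $\xi z=0$. We do not require $\xi x=0$. For $i\ge1$, let $F_i(U,V)$ be the mass of the quadruples with weight
\[
y^{\ell(zD)+i\,\ell(\ker z)}=y^{\ell(D)+(i-1)\ell(\ker z)}.
\]
The function $F_i$ is congruent to the unit modulo $y^i$.

\emph{Step 1: a recursion.} Given a quadruple, put
\[
D'=zD,\qquad V'=x^{-1}(D'),\qquad U'=\xi(\ker z).
\]
Then $\xi x$ induces a map $\omega\colon V/V'\to U'$. We also obtain a derived quadruple $(D',x',\xi',z')$ over $(U/U',V')$. Here $x'$ and $z'$ are restrictions, and $\xi'(zg)=\xi(g)+U'$.

Fix $U'$, $V'$, $\omega$ and any quadruple $(D',x',\xi',z')$ over $(U/U',V')$. Form the pushout and the fiber product
\[
\widetilde V=V\oplus_{V'}D',\qquad\widetilde U=U\times_{U/U'}D'.
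\]
Since $z'x'=0$ and $\xi'z'=0$, the rule $\widetilde\omega(v,g)=(\omega(v),z'g)$ defines a map $\widetilde V\to\widetilde U$. A quadruple with these data, and with a given identification of its derived quadruple, yields a factorization
\[
\widetilde V\xrightarrow{(x,\iota)}D\xrightarrow{(\xi,\pi)}\widetilde U
\]
of $\widetilde\omega$, where $\iota$ is the inclusion of $D'$ and $\pi(g)=zg$. The first map is injective by the definition of $V'$. The second is surjective by the definition of $U'$.

Conversely, take a factorization of $\widetilde\omega$ and name its components in the same way. Then $x,\iota$ are injective, $\xi,\pi$ are surjective, and
\[
\pi x=0,\qquad\xi\iota=0,\qquad\pi\iota=z',\qquad x^{-1}(\iota D')=V',\qquad\xi(\ker\pi)=U'.
\]
So $z=\iota\pi$ is nilpotent and defines a quadruple with the given data. The two constructions are mutually inverse and respect isomorphisms.

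We have $\ell(\widetilde U)=\ell(U')+\ell(D')$ and $\ell(\widetilde V)=\ell(V/V')+\ell(D')$. Since $\im\widetilde\omega=\im\omega\oplus z'D'$, we get $\ell(\ker\widetilde\omega)=\ell(\ker\omega)+\ell(\ker z')$. By Lemma~\ref{lem:mass}, these factorizations, with weight $w^{\ell(\ker z)}=w^{\ell(D)-\ell(D')}$, have mass
\[
C(w)\,w^{\ell(U')+\ell(\ker\omega)}\,w^{\ell(\ker z')}.
\]
Put $w=y^i$, multiply by $y^{\ell(D')}$, and sum over the data. The result is
\[
F_i=C(y^i)\;\gamma_{y^i}*F_{i+1}.
\]
Let $F^0$ be the mass of the quadruples with $\xi x=0$, with weight $y^{\ell(D)}$. Let $\alpha_w(U,V)=w^{\ell(U)+\ell(V)}$. Keeping only $\omega=0$ in the case $i=1$ gives $F^0=C(y)\,\alpha_y*F_2$. Therefore
\begin{equation}\label{eq:F0}
F^0=\Bigl(\,\prod_{i\ge1}C(y^i)\Bigr)\;\alpha_y*\gamma_{y^2}*\gamma_{y^3}*\cdots .
\end{equation}

\emph{Step 2: Burnside's lemma.} The number of isomorphism classes of monads of a given order equals the mass of such monads equipped with an automorphism $u$. Put $z=u-1$. Fitting's lemma gives a canonical splitting $D=D_0\oplus D_1$, with $z$ nilpotent on $D_0$ and invertible on $D_1$. The image of $x$ lies in $D_0$, and $\xi$ vanishes on $D_1$.

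So $D_0$ is an arbitrary quadruple with $\xi x=0$, and $D_1$ is an arbitrary group with an automorphism $u$ such that $u-1$ is invertible. Hence
\[
\sum_\eta N(U,V;p^\eta)\,y^{\eta+\ell(U)+\ell(V)}
\]
is $F^0(U,V)$ times a series independent of $U$ and $V$. For $U=V=0$ this sum is $P(y)$. By \eqref{eq:F0}, in general it equals $P(y)\,(\alpha_y*\gamma_{y^2}*\gamma_{y^3}*\cdots)(U,V)$.

\emph{Step 3: rescaling.} Let $\beta_w(U,V)$ be $w^{\ell(U)}$ times the number of isomorphisms $V\to U$. Sorting homomorphisms by kernel and image gives $\gamma_w=\alpha_w*\beta_w$. Pointwise multiplication by $y^{\ell(U)+\ell(V)}$ respects $*$, and it sends $\alpha_w$ to $\alpha_{yw}$ and $\beta_w$ to $\beta_{y^2w}$. So it sends $\gamma_1*\gamma_y*\gamma_{y^2}*\cdots$ to $\alpha_y*\gamma_{y^2}*\gamma_{y^3}*\cdots$, and the theorem follows.
\end{proof}

\subsection{Estimates for the coefficients}

We write $\preceq$ for coefficientwise inequality of power series, and we set
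\[
\zeta_k(w)=\prod_{j=0}^{k-1}\frac1{1-p^jw},\qquad Z_k(y)=\prod_{i\ge1}\zeta_k(y^i),\qquad[k]=\frac{p^k-1}{p-1}.
\]
Thus $Z_0=1$ and $Z_1=P$.

For a subgroup $W\subseteq U\oplus V$, let $W_U$ and $W_V$ be its projections. By Goursat's lemma, the subgroups with $W_U=U$ and $W_V=V$ correspond to the isomorphisms between a quotient $I$ of $V$ and a quotient of $U$, and then $|W|=|U||V|/|I|$. By self-duality of $U$, the sum of $w^{\ell(W)}$ over these subgroups is $\gamma_w(U,V)$. Consequently
\begin{equation}\label{eq:goursat}
(\gamma_w*f)(U,V)=\sum_{W\subseteq U\oplus V}w^{\ell(W)}f(U/W_U,V/W_V).
\end{equation}

\begin{lemma}\label{lem:step}
If $U$ and $V$ are generated by $l$ and $k$ elements, then
\[
(\gamma_w*\gamma_1)(U,V)\preceq\zeta_l(w)\,\zeta_k(w)\hom(U,V).
\]
\end{lemma}

\begin{proof}
Decompose $U$ and $V$ into $l$ and $k$ cyclic summands, possibly trivial. List all of them as $C_1,\dots,C_{k+l}$ in order of increasing size. Let $U_j$ and $V_j$ be the sums of those $C_i$ with $i\le j$ that belong to $U$ and to $V$. For $W\subseteq U\oplus V$, let $W_j$ be its projection to $U_j\oplus V_j$, and put
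\[
d_j=|W_j\cap C_j|,\qquad\kappa_j=\frac{\hom\bigl(U_j/(W_j)_U,\,V_j/(W_j)_V\bigr)}{\hom(U_j,V_j)} .
\]
Then $|W|=\prod_jd_j$ and $\kappa_0=1$. We bound the sum of $\kappa_{k+l}$ over all $W$ with given $d_1,\dots,d_{k+l}$.

Fix $W_{j-1}$. By symmetry, suppose that $C_j$ belongs to $U$. Put $Y=(W_j)_V=(W_{j-1})_V$. Since $|C_j|$ annihilates $V_j=V_{j-1}$, we have $\hom(U_j,V_j)=|V_j|\hom(U_{j-1},V_j)$. The exact sequence
\[
C_j\to U_j/(W_j)_U\to U_{j-1}/(W_{j-1})_U\to0
\]
shows that the numerator of $\kappa_j$ is at most $|V_j/Y|$ times that of $\kappa_{j-1}$. So $\kappa_j\le\kappa_{j-1}/|Y|$.

The subgroup $W_j$ is determined by a homomorphism from $W_{j-1}$ to the quotient of $C_j$ by its subgroup of order $d_j$. This quotient is cyclic, so there are at most $|W_{j-1}|$ choices. The sum of $\kappa_j$ over them is at most $\kappa_{j-1}$ times
\[
|W_{j-1}|/|Y|=|W_{j-1}\cap U|\le\prod_{\substack{i<j\\ C_i\text{ belongs to }U}}d_i .
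\]
For the last inequality, apply the formula $|W|=\prod d_i$ to the subgroup $W_{j-1}\cap U$. Its $i$-th factor is at most $d_i$, and it is $1$ when $C_i$ belongs to $V$.

The sum of $\kappa_{k+l}$ is therefore at most $\prod_id_i^{\,n_i}$, where $n_i$ counts the later summands belonging to the same group as $C_i$. The $n_i$ take the values $0,\dots,l-1$ and $0,\dots,k-1$. Sum over all powers $d_i$ of $p$ and use \eqref{eq:goursat}.
\end{proof}

\begin{proposition}\label{prop:nu}
Let $U$ and $V$ be generated by $l$ and $k$ elements, and put $\nu_\eta=N(U,V;p^\eta)/\hom(U,V)$. Then
\[
\sum_\eta\nu_\eta\,y^\eta\preceq P\,Z_l\,Z_k .
\]
For $U=(\Z/2)^2$ and $V=\Z/2$, the right-hand side can be replaced by $PZ_2$.
\end{proposition}

\begin{proof}
Suppose that $\gamma_w*\gamma_1\preceq\zeta(w)\,\gamma_1$ on all pairs of quotients of $U$ and $V$, for some series $\zeta$ with nonnegative coefficients. By \eqref{eq:goursat} this estimate can be iterated, and Theorem~\ref{thm:series} gives $\sum\nu_\eta y^\eta\preceq P(y)\prod_{i\ge1}\zeta(y^i)$. By Lemma~\ref{lem:step} we can always take $\zeta=\zeta_l\zeta_k$.

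In the special case we can take $\zeta=\zeta_2=1+3w+7w^2+15w^3+\cdots$. On the pair $(U,V)$ itself, \eqref{eq:goursat} gives $4+10w+7w^2+w^3\preceq4\zeta_2$. On every other pair of quotients, Lemma~\ref{lem:step} gives the factor $\zeta_2$ or $\zeta_1^2$, and $\zeta_1^2\preceq\zeta_2$.
\end{proof}

\begin{lemma}\label{lem:coeff}
If $k+l\ge2$, the coefficient of $y^\eta$ in $PZ_lZ_k$ is at most $(1+[k]+[l])^\eta$.
\end{lemma}

\begin{proof}
The series has the form $\prod_{i\ge1}\prod_j(1-w_jy^i)^{-1}$, for at least three numbers $w_j\ge1$ with sum $S=1+[k]+[l]$. Its logarithm is $\sum_eb_ey^e/e$, where
\[
b_e=\sum_{f\mid e}\frac ef\sum_jw_j^f .
\]
It suffices to prove that $b_e\le S^e$.

For $(w_j)=(1,1,1,0,\dots,0)$ this says $3\sigma(e)\le3^e$, where $\sigma$ is the sum of divisors. It holds because $\sigma(e)\le e(e+1)/2\le3^{e-1}$. Now increase the $w_j$ continuously to their actual values, letting their sum $S$ vary. The inequality is preserved, since
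\[
\frac{\partial b_e}{\partial w_j}=e\sum_{f\mid e}w_j^{f-1}\le e(1+w_j)^{e-1}\le eS^{e-1}=\frac{\partial S^e}{\partial w_j}.\qedhere
\]
\end{proof}

\section{The number of representations}\label{sec:main}

We can now determine the maximum of $\rho(M)$ for given $n$, $r$, $m(\emptyset)$ and $m(E)$.

The earlier results on this number concern torsion-free matroids. Uniqueness in the presence of a basis of multiplicity one was stated by Callegaro and Delucchi \cite{CD}. Lenz proved it for all weakly multiplicative matroids \cite{Lenz}. Pagaria obtained uniqueness when $m(E)=1$, and the bound $m(E)^r$ in general \cite{PagComb}. Pagaria and Paolini lowered this to $m(E)^{r-1}$ \cite[Section~5]{PP}, which is the best previous bound known to us. In the presence of torsion, Pagaria showed that orientability and the strong gcd property imply representability \cite[Proposition~8.3]{PagOr}. In our notation, that is the case $U=V=0$.

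\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
If $r,c\ge1$ and $n\ge3$, then $\rho(M)\le\gcd(s,t)\,\varphi(s)^{r-1}\varphi(t)^{c-1}$.
\end{proposition}

\begin{proof}
We may assume that $M$ is representable. Let $U,V$ be as in Proposition~\ref{prop:lattices}, of orders $a,b$. By \eqref{eq:orders}, $s=ah$ and $t=bh$. By Corollary~\ref{cor:product}, it suffices to prove
\[
\Phi_r(U)\,\Phi_c(V)\,N(U,V;h)\le h\gcd(a,b)\,\varphi(ah)^{r-1}\varphi(bh)^{c-1}.
\]
Both sides factor over the primes, so we assume that $a$, $b$ and $h=p^\eta$ are powers of $p$. Let $l\le r$ and $k\le c$ be the minimal numbers of generators of $U$ and $V$. By symmetry, assume $l\ge k$.

By Lemma~\ref{lem:slack} it is enough to show that
\[
\nu_\eta\le\Omega:=h\left(\frac{\varphi(ah)}{\varphi(a)}\right)^{r-1}\left(\frac{\varphi(bh)}{\varphi(b)}\right)^{c-1}.
\]
When the second part of that lemma applies, $\nu_\eta\le p\,\Omega$ is enough. Since $\nu_0=1$, we assume $\eta\ge1$. The ratio $\varphi(ah)/\varphi(a)$ is $h$ for $a>1$ and $\varphi(h)$ for $a=1$. We use Proposition~\ref{prop:nu} and Lemma~\ref{lem:coeff} throughout.

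\emph{Case 1: $k=l=0$.} Here $\nu_\eta$ is the number of partitions of $\eta$, so $\nu_\eta\le2^\eta\le h\le\Omega$.

\emph{Case 2: $k=0$ and $l=1$.} As $n\ge3$, we have $\Omega\ge h\varphi(h)\ge2^{2\eta-1}$. From $P^2=1+2y+5y^2+\cdots$ we get $\nu_1\le2$ and $\nu_2\le5$. For $\eta\ge3$, the inequality $P^2\preceq P^3$ gives $\nu_\eta\le3^\eta\le2^{2\eta-1}$.

\emph{Case 3: $k=0$ and $l\ge2$.} Then $\nu_\eta\le(1+[l])^\eta\le h^l\le h^r\le\Omega$.

\emph{Case 4: $k\ge1$.} Now $\Omega=h^{n-1}$ and $\nu_\eta\le(1+[k]+[l])^\eta$. We always have $1+[k]+[l]\le p^{k+l}$, which suffices if $k+l<n$. Suppose that $k+l=n$. For $p\ge3$,
\[
1+[k]+[l]\le(p^k+p^l)/2\le p^{n-1}.
\]
For $p=2$ and $k\ge2$, we have $1+[k]+[l]=2^k+2^l-1\le2^{n-1}$.

There remains $p=2$, $k=1$ and $l=n-1\ge2$, where $\Omega=2^{l\eta}$. The coefficient of $y^\eta$ in $PZ_l$ is at most $2^{l\eta}$. This settles the pair $((\Z/2)^2,\Z/2)$, by the second part of Proposition~\ref{prop:nu}. For every other pair the second part of Lemma~\ref{lem:slack} applies, and the bound $P\cdot PZ_l$ gives
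\[
\nu_\eta\le\sum_{j=0}^\eta2^j\,2^{l(\eta-j)}\le2\,\Omega.\qedhere
\]
\end{proof}

\subsection{Matroids attaining the bound}

\begin{proposition}\label{prop:sharp}
For all positive integers $r,c,s,t$ there is an arithmetic matroid $M$, whose underlying matroid is uniform of rank $r$ on $r+c$ elements, with $m(E)=s$, $m(\emptyset)=t$ and
\[
\rho(M)\ge\gcd(s,t)\,\varphi(s)^{r-1}\varphi(t)^{c-1}.
\]
\end{proposition}

\begin{proof}
Put $q=2st$ and $A=(q^{ij})_{1\le i\le r,\,1\le j\le c}$. Let $K$ be the kernel of $(\Id\mid A)$. Then $\Lambda=\Z^r$, and the $\bar v_e$ are the columns of this matrix.

Consider the minor of $A$ with rows $i_1<\dots<i_k$ and columns $j_1<\dots<j_k$. By the strict rearrangement inequality, it equals $q^{\,i_1j_k+\dots+i_kj_1}$ times an integer congruent to $\pm1$ modulo $q$. It is nonzero, so the matroid is uniform, and in particular connected.

Let $H\subseteq\Q^r$ be a hyperplane spanned by $r-1$ of the vectors. Say these are the unit vectors outside a set $I$ of rows and the columns of $A$ in a set $J$, with $|I|=|J|+1$. An equation for $H$ has coefficient $\pm\det A_{I\setminus\{i\},J}$ at $i\in I$, and $0$ elsewhere. The exponent of $q$ found above is strictly smallest for $i=\max I$. After dividing by that power of $q$, we see that $H$ is the kernel of an integral functional $f$ congruent modulo $q$ to plus or minus a coordinate.

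For $u\in\Z^r$ with all entries prime to $s$, let $L=\Z^r+\Z\,u/s$. This gives $\varphi(s)^{r-1}$ distinct lattices, all with $L/\Lambda\cong\Z/s$. If $g+ju/s\in H$ with $g\in\Z^r$ and $j\in\Z$, then $s\mid jf(u)$. Since $f(u)$ is prime to $s$, we get $s\mid j$. Hence $L\cap H=\Lambda\cap H$. It follows that $m_L(X)=m_\Lambda(X)$ for $|X|<r$, while $m_L(X)=s\,m_\Lambda(X)$ for $|X|\ge r$. So $m_L$ does not depend on $u$.

The space $K^\perp$ is the kernel of $(-A^T\mid\Id)$, which has the same form up to the signs and order of the columns. We therefore also get $\varphi(t)^{c-1}$ lattices $R$, with $K_\Z/R\cong\Z/t$ and a common function $m_{R^\vee}$.

For each pair $(L,R)$, the monads with trivial homology form $|\Ext(\Z/s,\Z/t)|=\gcd(s,t)$ classes. By Lemma~\ref{lem:monad} and \eqref{eq:mult}, all the resulting lists represent one arithmetic matroid, with $m(E)=s$ and $m(\emptyset)=t$. Corollary~\ref{cor:product} gives the claim.
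\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:sharp} together give the main result.

\begin{theorem}\label{thm:main}
Let $M=(E,\rk,m)$ be an arithmetic matroid of rank $r$ on $n\ge3$ elements, with $0<r<n$. Up to equivalence, $M$ has at most
\[
\gcd\bigl(m(\emptyset),m(E)\bigr)\;\varphi(m(E))^{\,r-1}\;\varphi(m(\emptyset))^{\,n-r-1}
\]
essential representations. For all such $n$ and $r$, and all positive values of $m(\emptyset)$ and $m(E)$, some arithmetic matroid has exactly this many.\qed
\end{theorem}

\section{Applications and examples}\label{sec:examples}

We turn to the parameters excluded from Theorem~\ref{thm:main}. Adding the zero vector to a list, or passing to $G\oplus\Z$ and adding the vector $(0,1)$, preserves $m(\emptyset)$, $m(E)$ and inequivalence. So for $r\in\{0,n\}$ and $n\ge2$, the upper bound still holds once the exponent $-1$ is replaced by $0$. In the same way, bounds for $n\le1$ follow from the case $n=2$, $r=1$. That case is a real exception.

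\begin{proposition}
Let $n=2$ and $r=1$. Then $\rho(M)\le\gcd(s,t)$ if $\gcd(s,t)$ is odd, and $\rho(M)\le\frac{221}{64}\gcd(s,t)$ in general. Both constants are optimal.
\end{proposition}

\begin{proof}
The groups $U,V$ are cyclic, so $\gcd(s,t)=h\hom(U,V)$. Write $P^3=\sum a_\eta y^\eta$. By Corollary~\ref{cor:product} and Proposition~\ref{prop:nu}, the ratio $\rho(M)/\gcd(s,t)$ is at most the product of $a_\eta/p^\eta$ over the prime powers $p^\eta$ exactly dividing $h$. For odd $p$ these factors are at most $1$, by Lemma~\ref{lem:coeff}.

The recurrence $\eta a_\eta=3\sum_{j=1}^\eta\sigma(j)a_{\eta-j}$ gives
\[
a_0,\dots,a_8=1,\ 3,\ 9,\ 22,\ 51,\ 108,\ 221,\ 429,\ 810 .
\]
Moreover,
\[
\sum_{j\ge1}\frac{\sigma(j)}{2^j}=\sum_{j\ge1}\frac j{2^j-1}\le1+\frac43\sum_{j\ge2}\frac j{2^j}=3.
\]
So for $\eta\ge9$ the ratio $a_\eta/2^\eta$ is at most the largest earlier one. Its maximum is thus $221/64$, attained at $\eta=6$. This proves both bounds. The first is attained by Proposition~\ref{prop:sharp}.

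For the second, let $U,V$ be cyclic $2$-groups, and put $e=\min(\ell(U),\ell(V)-\ell(U))$. For $0\le i\le j\le e$, exactly $2^i$ subgroups $W\subseteq U\oplus V$ have $\ell(W)=j$ and $\ell(W_U)=i$. Each satisfies $\hom(U/W_U,V/W_V)=2^{-i}\hom(U,V)$. Hence Lemma~\ref{lem:step} is an equality in degrees up to $e$. Passing to $(U/W_U,V/W_V)$ lowers $e$ by at most $\ell(W)$, so Proposition~\ref{prop:nu} is also an equality in degrees up to $e$.

Now take a list with $K=\Q\cdot(1,1)$, $U=\Z/2^6$, $V=\Z/2^{12}$ and $h=2^6$. Its arithmetic matroid has $s=2^{12}$ and $t=2^{18}$, and Corollary~\ref{cor:product} gives $\rho(M)=221\cdot2^6$.
\end{proof}

In the setting of \cite{PP}, we obtain the exact maximum for every size of the ground set.

\begin{corollary}
Among torsion-free arithmetic matroids of rank $r\ge1$ on $n$ elements with $m(E)=s$, the maximum of $\rho(M)$ is $\varphi(s)^{r-1}$ if $n>r$, and $\lceil\varphi(s)/2\rceil^{r-1}$ if $n=r$.
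\end{corollary}

\begin{proof}
The case $n>r$ is covered by the results above. For $n=r$ we argue as in Proposition~\ref{prop:lattices}, with $B=E$ and all primes at once. Equivalence classes of representations correspond to marked groups $Q$ of order $s$ with a given profile, up to isomorphism and signs of the generators. The profile in which every $q_i$ generates $\Z/s$ gives $\lceil\varphi(s)/2\rceil^{r-1}$ classes.

For the upper bound, the marked group $Q_j=\gen{q_1,\dots,q_j}$ is determined by $Q_{j-1}$ and $g=[Q_j:Q_{j-1}]\,q_j\in Q_{j-1}$. It suffices to show that there are at most $\lceil\varphi(s)/2\rceil$ choices for $g$ up to sign. The profile prescribes the order of $g$ modulo $\gen{q_I}$ for every $I\subseteq\{1,\dots,j-1\}$. Each nontrivial primary part of $Q_{j-1}$ becomes nontrivial and cyclic modulo some $\gen{q_I}$. As in Lemma~\ref{lem:marked}, this leaves at most $\varphi(|Q_{j-1}|)\le\varphi(s)$ choices. We are done unless $g$ has order $2$.

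In that case $g$ lies in the $2$-part $Q'$ of $Q_{j-1}$, say of order $2^e$, which is marked by the $2$-parts of the generators. If $Q'$ is elementary, some generators form a basis, and the profile prescribes the support of $g$. So $g$ is unique, as it also is for $Q'\cong\Z/4$.

In all other cases there are at most $2^{e-2}\le\varphi(s)/2$ choices. This is clear if $Q'$ has at most $e-2$ cyclic factors. Otherwise $Q'\cong\Z/4\oplus(\Z/2)^{e-2}$ with $e\ge3$, and the greedy ordering of Lemma~\ref{lem:marked} gives a direct summand of index $2$ spanned by generators. It contains half of the $2^{e-1}$ elements killed by $2$, and the profile prescribes whether it contains $g$.
\end{proof}

Finally, consider the \emph{arithmetic independence poset} of a list in a lattice $L$. Its elements are the pairs $(I,\chi)$, with $I$ independent and $\chi$ a character of $\Tor(L/\gen{v_I})$. Such characters index the components of the corresponding intersection of hypertori. The order is given by inclusion of sets and restriction of characters.

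Pagaria showed that the poset of layers is not determined by the arithmetic matroid \cite{PagTwo}. The same question for the independence poset is raised in \cite[Section~8]{PP}, and the answer is again negative.

\begin{example}
For $\theta\in\{2,3\}$, let
\[
U_\theta=\{(b,\ a,\ a-b,\ \theta a-b)\mid a,b\in\F_7\}\subseteq\F_7^4=\tfrac17\Z^4/\Z^4,
\]
and let $L_\theta\subseteq\frac17\Z^4$ be its preimage. The unit vectors in $L_\theta$ have multiplicities $m(X)=|U_\theta\cap\F_7^X|=7^{(|X|-2)_+}$. So both lists represent the same arithmetic matroid.

The elements of rank $4$ of the poset are the characters of $U_\theta$, which we identify with the points $(x,y)\in\F_7^2$. The elements of rank $3$ are then the level lines of $x$, $y$, $x+y$ and $x+\theta y$. An isomorphism between the two posets would give a permutation of $\F_7^2$ carrying the four parallel classes for $\theta=2$ to those for $\theta=3$.

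Such a permutation is affine. Indeed, after composing with an affine map, it fixes the origin and each of the first three classes. It then has the form $(f(x),g(y))$, with $f(x)+g(y)$ a function of $x+y$. Thus $f=g$ is additive, hence linear.

The two quadruples of directions would therefore have the same cross-ratio up to reordering. But their sets of cross-ratios are $\{2,4,6\}$ and $\{3,5\}$, so the posets are not isomorphic.
\end{example}

For matroids consisting only of loops or only of coloops, we have not shown the upper bound to be optimal in the presence of torsion.

\begin{question}
What is the maximum of $\rho(M)$ when $r\in\{0,n\}$, for given $n$, $m(E)$ and $m(\emptyset)>1$?
\end{question}

\begin{thebibliography}{Mac95}

\bibitem[AP13]{AP}
C.~P. Anilkumar and A.~Prasad, \emph{Orbits of pairs in abelian groups}, arXiv:1305.5328 (2013).

\bibitem[BM14]{BM}
P.~Br\"and\'en and L.~Moci, \emph{The multivariate arithmetic Tutte polynomial}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5523--5540.

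\bibitem[CD17]{CD}
F.~Callegaro and E.~Delucchi, \emph{The integer cohomology algebra of toric arrangements}, Adv. Math. \textbf{313} (2017), 746--802. Erratum: arXiv:1910.13836.

\bibitem[CL84]{CL}
H.~Cohen and H.~W. Lenstra, Jr., \emph{Heuristics on class groups of number fields}, Number Theory, Noordwijkerhout 1983, Lecture Notes in Math. 1068, Springer, 1984, 33--62.

\bibitem[DM13]{DM}
M.~D'Adderio and L.~Moci, \emph{Arithmetic matroids, the Tutte polynomial and toric arrangements}, Adv. Math. \textbf{232} (2013), 335--367.

\bibitem[Hua00]{Hua}
J.~Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra \textbf{226} (2000), 1011--1033.

\bibitem[Len17]{Lenz}
M.~Lenz, \emph{Representations of weakly multiplicative arithmetic matroids are unique}, arXiv:1704.08607 (2017).

\bibitem[Mac95]{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

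\bibitem[Pag17]{PagComb}
R.~Pagaria, \emph{Combinatorics of toric arrangements}, arXiv:1710.00409 (2017).

\bibitem[Pag18]{PagOr}
R.~Pagaria, \emph{Orientable arithmetic matroids}, arXiv:1805.11888 (2018).

\bibitem[Pag19]{PagTwo}
R.~Pagaria, \emph{Two examples of toric arrangements}, J. Combin. Theory Ser. A \textbf{167} (2019), 389--402.

\bibitem[PP21]{PP}
R.~Pagaria and G.~Paolini, \emph{Representations of torsion-free arithmetic matroids}, European J. Combin. \textbf{93} (2021), 103272. Section numbers refer to arXiv:1908.04137.

\bibitem[Sch16]{Sch}
O.~Schiffmann, \emph{Indecomposable vector bundles and stable Higgs bundles over smooth projective curves}, Ann. of Math. \textbf{183} (2016), 297--362.

\end{thebibliography}

\end{document}
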